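\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\mvol}{\mathrm{MVol}}
\DeclareMathOperator{\rk}{rk}

\title[ML degree and Galois group of sparse systems]{The maximum likelihood degree and Galois group of sparse polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

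\begin{document}

\begin{abstract}
Lindberg, Nicholson, Rodriguez and Wang proved that the maximum likelihood degree of a general sparse polynomial system is the mixed volume of its Lagrange system. We determine exactly which coefficients and data attain this mixed volume, and we compute the Galois group of the critical points as functions of the data. After passing to an irreducible component and making a monomial substitution, the group is a product over the connected components of the Cayley configuration. Every factor is a full symmetric group, except that cross-polytopes and pairs of opposite simplices give Weyl groups of type $D$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose an experiment with $n$ outcomes is repeated, and let $u_i$ count how often outcome $i$ occurs. Given a model $\mathcal M$ of probability vectors, maximum likelihood estimation asks for a solution of
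\[
\max_p\ u_1\log p_1+\dots+u_n\log p_n\quad\text{subject to}\quad p\in\mathcal M .
\]
When $\mathcal M$ is cut out by polynomials, the critical points are algebraic functions of the data $u$. Their number for general $u$ is the \emph{maximum likelihood (ML) degree} of \cite{CHKS,HKS}. For a smooth subvariety of a torus it is a signed Euler characteristic \cite{Huh}.

We study models defined by a \emph{sparse system} $F=\langle f_1,\dots,f_k\rangle$, where
\[
f_j=\sum_{a\in A_j}c_ax^a
\]
and the \emph{supports} $A_j\subset\ZZ^n$ are fixed finite sets. Lindberg, Nicholson, Rodriguez and Wang \cite{LNRW} proved that for general coefficients and data the number of critical points is the mixed volume $M$ of the Lagrange system. See \cite{LMR,Sel} for later work on such mixed volumes.

\begin{rem}
A statement holds for \emph{general} parameters if it holds on a dense Zariski open set. The Galois groups in this paper are taken over $\CC(u)$: the coefficients of $F$ are fixed and only the data vary. These groups coincide with the monodromy groups of the critical points \cite{Har}.
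\end{rem}

Our main result, Theorem~\ref{thm:main}, improves the theorem of \cite{LNRW} in two ways. First, it replaces genericity by a necessary and sufficient condition on the coefficients and the data. Second, it strengthens the count to a description of the Galois group. The count alone only bounds the algebraic complexity of the estimate. For instance, $2x^4+3y^3-5$ has ML degree $12$, yet its critical points are given by radicals. We show that, after two standard normalizations, the supports split into blocks, $M$ factors accordingly as $d_1\cdots d_q$, and the Galois group is
\[
S_{d_1}\times\dots\times S_{d_q},
\]
except that two explicit families of blocks contribute the Weyl group $W(D_{d_s/2})$ in place of $S_{d_s}$. There is no assumption that the supports are large. As a consequence we decide, for all supports, whether the critical points are expressible by radicals.

The first improvement is close to earlier work. Its proof adapts Bernstein's criterion \cite{Ber} to a projective bundle, and toric bundles were used for Lagrange systems in \cite{LMR}. Analogous criteria are known for the Euler characteristic \cite{Est13} and for the ML degree of scaled toric varieties \cite{ABB}.

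Most of the paper concerns the second improvement. Galois groups of particular likelihood equations were computed numerically in \cite{HRS}, and Duff \cite{Duff} uses them as a measure of complexity. For toric models, the discriminant in both coefficients and data is studied in \cite{GST}. Galois groups of square sparse systems with independent varying coefficients are treated in \cite{Est19,EL}. Those results do not apply here, since the coefficients of a Lagrange system are dependent and only its constant terms vary. The strategy of combining transpositions with a transitivity statement goes back to Harris \cite{Har}. On abelian varieties, a link between Gauss maps and Weyl groups appears in work of Kr\"amer \cite{Kra}.

\section{The ML degree and Galois group of sparse systems}

Let $T=(\CC^*)^n$ and let $X\subset T$ be the zero set of $F$. The \emph{ML system} $\cL(F)$ is
\begin{equation}\label{eq:ML}
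f_1=\dots=f_k=0,\qquad u_i=\sum_{j=1}^k\lambda_j\,x_i\frac{\partial f_j}{\partial x_i}\quad(i\in[n]),
\end{equation}
and we solve it for $(x,\lambda)\in T\times\CC^k$. Multiplying $f_j$ by a monomial only rescales $\lambda_j$, so negative exponents are harmless. The \emph{ML degree} of any $F$ is the number of isolated solutions for general $u$. Let $P_j$ be the Newton polytope of $f_j$, and put $P_I=\sum_{j\in I}P_j$. We use the following known results.

\begin{thm}\label{thm:known}
Let $F$ and $u$ be general.
\begin{enumerate}
\item \cite{LNRW} The number of solutions of $\cL(F)$ is the mixed volume $M$ of its Newton polytopes, and all $\lambda_j$ are nonzero at every solution.
\item \cite{Kh78,Huh} $M$ is the sum of the mixed volumes $\mvol(P_1[r_1],\dots,P_k[r_k])$ over all $r_j\geq1$ with $\sum r_j=n$. Here $P_j[r_j]$ means $r_j$ copies of $P_j$.
\item \cite{Kh16} $X$ is nonempty if and only if $\dim P_I\geq|I|$ for all $I\subseteq[k]$. It is irreducible if $\dim P_I>|I|$ for all nonempty $I$.
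\end{enumerate}
\end{thm}

The solutions in (1) are simple by generic smoothness. By (2) and the usual criterion for positivity of mixed volumes, $M>0$ exactly when $\dim P_I\geq|I|$ for all $I$ and $\dim P_{[k]}=n$. We assume $M>0$ throughout.

\subsection{Initial systems of the likelihood equations}

For $w\in\ZZ^n$, let $\init_wf_j$ be the part of $f_j$ supported on the face of $P_j$ where $w$ is minimal. We call $F$ \emph{nondegenerate} if, for every $w$ including $0$, the differentials of $\init_wf_1,\dots,\init_wf_k$ are independent at all their common zeros in $T$. A general $F$ is nondegenerate by Bertini's theorem.

\begin{prop}\label{prop:sharp}
Let $F$ be any system with Newton polytopes $P_1,\dots,P_k$ and let $u\in\CC^n$ be arbitrary. Then $\cL(F)$ has at most $M$ isolated solutions, counted with multiplicity. Equality holds if and only if
\begin{enumerate}[label=(\alph*)]
\item $F$ is nondegenerate, and
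\item for all $w\neq0$, the system $\cL(\init_wF)$ with data $u$ has no solution.
\end{enumerate}
In that case all solutions are isolated. Condition (b) holds for $u$ outside finitely many hyperplanes that depend only on the $P_j$.
\end{prop}

\begin{proof}
Euler's relation shows that a solution of $\cL(\init_wF)$ forces $\langle w,u\rangle=0$. There are finitely many initial systems, which gives the last claim.

Let $Y$ be a smooth projective toric variety whose fan refines the normal fans of the $P_j$. Let $\PP\to Y$ be the bundle of lines in $\cO\oplus\bigoplus_j\cO(-P_j)$, with fiber coordinates $(\lambda_0:\dots:\lambda_k)$. Then $f_j$ and $\lambda_0u_i-\sum_j\lambda_jx_i\partial_if_j$ are sections of the globally generated line bundles $\cO(P_j)$ and $\cO_\PP(1)$. Over the orbit of $Y$ corresponding to $w$, they restrict to the homogenized ML system of $\init_wF$. A common zero with $\lambda_0=0$ violates (a), and one with $\lambda_0\neq0$ and $w\neq0$ violates (b). Thus (a) and (b) say precisely that all common zeros lie in the affine open set $T\times\CC^k$. In that case the zero scheme is finite, and its length is the intersection number of the $n+k$ bundles. Taking $F$ and $u$ general shows that this number is $M$.

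General sections of the bundles have exactly $M$ common zeros. Isolated zeros persist under perturbation with their multiplicities, which gives the upper bound. The variety of pairs (tuple of sections, common zero) is a vector bundle over $\PP$, hence irreducible. It dominates the space of tuples because $M>0$. So every common zero is a limit of zeros of general tuples. If the isolated solutions of $\cL(F)$ already account for $M$ of these, there is no other common zero, and (a) and (b) hold.
\end{proof}

\subsection{Blocks of the likelihood equations and the algebraic torus}\label{ss:blocks}

From now on $F$ is general. If $\dim P_I=|I|$ for some nonempty $I$, the equations indexed by $I$ define finitely many cosets of a subtorus. On each coset the other equations form a general sparse system. Repeating this step, we see that every irreducible component of $X$ is a point or is defined, inside a coset, by a general system satisfying
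\begin{enumerate}[label=(N\arabic*)]
\item $\dim P_I>|I|$ for all nonempty $I\subseteq[k]$.
\end{enumerate}
Next, the differences $a-a'$ of points in a common support generate a lattice of finite index. Taking a basis of it as new variables, we may assume that
\begin{enumerate}[label=(N\arabic*),start=2]
\item these differences generate $\ZZ^n$.
\end{enumerate}
The old critical points are recovered from the new ones by extracting roots. We assume (N1) and (N2) until Section~\ref{ss:main}.

Let $\cC=A_1\sqcup\dots\sqcup A_k$ be the \emph{Cayley configuration}, with $a\in A_j$ viewed as the vector $(a,e_j)\in\ZZ^{n+k}$. Functions on $\cC$ are multiplied pointwise and paired by $\sum_a\xi_a\psi_a$. We write $1_S$ for the indicator function of $S$, $\sum_S\psi$ for $\sum_{a\in S}\psi_a$, and $A_I$ for $\bigcup_{j\in I}A_j$. Define
\[
L=\{a\mapsto\langle w,a\rangle+b_j\text{ on }A_j\},\quad B=\mathrm{span}(1_{A_1},\dots,1_{A_k}),\quad K=L^\perp\subseteq H=B^\perp .
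\]
The map $y\mapsto\sum y_aa$ identifies $U=H/K$ with the space of data. Let $\TT=\exp L$ be the torus of functions $a\mapsto\mu_jt^a$. Put $Q=(\CC^*)^\cC/\TT$ and $H^\circ=H\cap(\CC^*)^\cC$, and consider the natural map
\[
\Psi\colon H^\circ\longrightarrow U\times Q .
\]
By (N2), the substitution $y_a=\lambda_jc_ax^a$ identifies the solutions of \eqref{eq:ML} having all $\lambda_j\ne0$ with the fiber of $\Psi$ over $(u,[c])$.

\begin{defn}
The \emph{blocks} $\cC_1,\dots,\cC_q$ are the connected components of the matroid of $\cC$. Equivalently, they form the finest partition for which $L=\bigoplus L_s$ with $L_s\subseteq\CC^{\cC_s}$.
\end{defn}

The spaces $K$, $\TT$ and $Q$ split in the same way. The projection $H_s$ of $H$ to $\CC^{\cC_s}$ is cut out by the equations $\sum_{A_j}y=0$ for the supports $A_j$ contained in $\cC_s$. With $U_s=H_s/K_s$ we get maps $\Psi_s\colon H_s^\circ\to U_s\times Q_s$, and each fiber of $\Psi$ is a product of fibers of the $\Psi_s$. Hence
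\[
M=d_1\cdots d_q,\qquad d_s=\deg\Psi_s .
\]
A block with one point has $d_s=1$.

\begin{defn}\label{def:sym}
A block is \emph{symmetric} if it has one of the following forms.
\begin{enumerate}[label=(\roman*)]
\item It is a single support, and this is a translate of $\{\pm a_1,\dots,\pm a_r\}$ with $r\geq3$ or of $\{0,\pm a_1,\dots,\pm a_r\}$ with $r\geq2$, where $a_1,\dots,a_r\in\mathbb Q^n$ are linearly independent.
\item It is the union of two supports $A_i$ and $A_j$, where $A_i$ consists of $r+1\geq4$ affinely independent points and $A_j$ is a translate of $-A_i$.
\end{enumerate}
In both cases $\sigma$ denotes the central symmetry of the block, and $\iota(y)_a=-y_{\sigma a}$.
\end{defn}

Call an irreducible hypersurface in $U_s\times Q_s$ \emph{mixed} if it dominates both factors. Every other irreducible hypersurface is pulled back from one factor. A \emph{meridian} of a hypersurface is a small loop around a general point of it.

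\begin{lem}\label{lem:mixed}
Let $\Delta\subset U_s\times Q_s$ be mixed. The fiber of $\Psi_s$ over a general point of $\Delta$ is finite. A meridian of the preimage of $\Delta$ in $U\times Q$ acts trivially on the sheets of $\Psi_{s'}$ for $s'\neq s$. On the sheets of $\Psi_s$ it acts by disjoint cycles, one for each ramification point in that fiber, of length equal to the ramification index.
\end{lem}

\begin{proof}
The preimage of $\Delta$ dominates $U_{s'}\times Q_{s'}$, which gives the claim about $s'$. It also dominates $U$ and $Q$. By Proposition~\ref{prop:sharp}, at a general point of it \eqref{eq:ML} has exactly $M$ solutions with multiplicity, so every sheet converges to a solution. It remains to show that a solution with $\lambda_j=0$ is simple.

Such a solution is a general point of the irreducible divisor $\lambda_j=0$ in the variety $\{(c,x,\lambda):F(x)=0\}$, and this divisor dominates $U$. Hence the $P_i$ with $i\neq j$ span $\mathbb R^n$, and the system without $f_j$ has positive ML degree. Put $\eta_a=c_ax^a$, a general element of $H$, and $g_i=\sum_{a\in A_i}\eta_aa$. Rescale the equations so that $\lambda_i=1$ for $i\neq j$. In logarithmic coordinates the Jacobian matrix of \eqref{eq:ML} is
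\[
\begin{pmatrix}\mathcal J&g_j\\ g_j^T&0\end{pmatrix},
\]
where $g_j$ is padded with zeros and $\mathcal J$ is the invertible Jacobian matrix of the system without $f_j$. It represents the quadratic form $(w,b)\mapsto\sum_{a\notin A_j}\eta_a\ell_a^2$, where $\ell_a=\langle w,a\rangle+b_i$ on $A_i$.

Suppose $g_j^T\mathcal J^{-1}g_j$ vanishes identically, and let $(w,b)=\mathcal J^{-1}g_j$. Differentiating in the $\eta_a$ with $a\notin A_j$ shows that $\ell^2$ is constant on each $A_i$, $i\ne j$. The last rows of $\mathcal J$ give $\sum_{A_i}\eta\ell=0$. Since $\eta$ is general, $\ell$ is constant on $A_i$. Thus $w=0$ and $g_j=\sum_{i\ne j} b_ig_i$. This contradicts the nondegeneracy of a general $F$.
\end{proof}

\subsection{Degenerate critical points}\label{ss:degenerate}

In Sections~\ref{ss:degenerate}--\ref{ss:trans} we fix a block with more than one point and drop the index $s$. We write $A_1,\dots,A_k$ for the supports contained in the block, allowing $k=0$, and $A_0$ for its remaining points. Again $B$ is spanned by $1_{A_1},\dots,1_{A_k}$ and $H=B^\perp$. Put $W=L/B$, $N=|\cC|$ and $m=\dim K$. For $S\subseteq\cC$, let $K_S$ be the space of elements of $K$ supported on $S$, and let $\rk S=|S|-\dim K_S$. Put $\rho=\rk\cC=\dim L$. We record three properties.
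\begin{enumerate}[label=(B\arabic*)]
\item If $\emptyset\neq S\neq\cC$, then $\rk S+\rk(\cC\setminus S)>\rho$. If $gL\subseteq L$, then $g$ is constant. No coordinate vanishes identically on $K$.
\item $L$ contains the constants and separates points, so $N\geq3$. If $\sum\xi\ell^2=0$ for all $\xi\in K_S$ and $\ell\in L$, then $K_S=0$.
\item $\rk A_I\geq2|I|+1$ for nonempty $I\subseteq[k]$. In particular $|A_j|\geq3$ for $j\in[k]$.
\end{enumerate}
Here (B1) expresses connectedness and (B3) is (N1). For the last claim in (B2), the hypothesis makes $L|_S$ a unital algebra that separates points, so $L|_S=\CC^S$.

The kernel of $d\Psi$ at $y$ consists of the $v\in K$ with $v/y\in L$. This leads to the following parameter count.

\begin{lem}\label{lem:count}
Let $Z$ be an irreducible variety of pairs $(y,\ell)\in H^\circ\times(L\setminus0)$ with $v:=y\ell\in K$. Assume that $Z$ is stable under scaling $\ell$ and projects onto a hypersurface $R\subset H^\circ$. Let $w\in W$ be the class of $\ell$. At a general point, $\ell^2$ is conormal to $R$, and one of the following holds.
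\begin{enumerate}
\item The map $(w,v)\colon Z\to W\times K$ is dominant. Then $\ell$ is nowhere zero, it is injective on each $A_j$, and $\ell^2\notin B+\CC\ell$.
\item $R$ is the hyperplane $\sum_Cy=0$, where $\emptyset\ne C\subsetneq A_j$ for some $j\in[k]$ and $1_C\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
Dots denote derivatives along $Z$. Pair $\dot y\ell+y\dot\ell\in K$ with $\ell$, and use $y\ell\perp\dot\ell$. This gives $\sum\dot y\ell^2=0$, the conormal statement.

Let $S$ be the zero set of $\ell$. Split $[k]$ into the set $J_1$ of those $j$ for which $A_j$ meets $S$, the set $J_0$ of those for which $\ell$ is a nonzero constant on $A_j$, and the rest $J_2$. For $j\in J_2$, the rational function $h_j(b)=\sum_{A_j}v/(\ell+b)$ vanishes at $b=0$.

Suppose $h_j\equiv0$ for some $j\in J_2$. Then $\sum_Cy=0$ for each level set $C$ of $\ell$ in $A_j$. Since $R$ is a hypersurface, there are two level sets and $R$ is this hyperplane. Hence $\ell^2\in B+\CC1_C$. So $\ell$ vanishes on $A_0$, and $\ell^2$ is constant on each $A_i$ with $i\neq j$. If $\ell$ were not constant on $A_i$, then $\sum_{A_i}y\ell=0$ would be a second linear condition on $R$. Therefore $1_C\in B+\CC\ell\subseteq L$, and (2) holds.

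Otherwise $(y,\ell)$ is determined, up to finitely many choices, by three pieces of data: $\ell$ modulo the $1_{A_j}$ with $j\in J_2$, the vector $v\in K_{\cC\setminus S}$, and $y|_S$. The last satisfies $|J_1|$ independent affine equations. With $S'=S\cup A_{J_0}$ we obtain
\begin{align*}
N-k\leq\dim Z&\leq(\rho-\rk S'+|J_0|-|J_2|)+\dim K_{\cC\setminus S}+(|S|-|J_1|)\\
&=N-k+2|J_0|+\rho-\rk S'-\rk(\cC\setminus S).
\end{align*}
By submodularity, $\rk S'+\rk(\cC\setminus S)\geq\rho+\rk A_{J_0}$. So $J_0=\emptyset$ by (B3), and then $S=\emptyset$ by (B1). The remaining data are $(w,v)$, and $\dim(W\times K)=N-k$. Thus the map is dominant. By (B2), a general $w$ is injective on each $A_j$. Then no function $\ell^2-\kappa\ell$ is constant on $A_1$, or on $\cC$ if $k=0$. This proves (1).
\end{proof}

\begin{lem}\label{lem:fold}
Let $y$ be a ramification point of $\Psi$ over a general point of a mixed hypersurface $\Delta$. The ramification index at $y$ is $2$, and $\ker d\Psi$ is spanned by a vector $v=y\ell$ as in Lemma~\ref{lem:count}(1). The conormal line of $\Delta$ is spanned by $(w,-v)\in W\times K$.
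\end{lem}

\begin{proof}
The point $y$ is general on a hypersurface $R$ that maps generically finitely to $\Delta$. So $\Psi|_R$ is an immersion at $y$ and the kernel is a line. Case (2) of Lemma~\ref{lem:count} cannot occur, because there $\sum_Cy$ is a function on $U$ and $R$ does not dominate $U$.

Up to a constant, the Jacobian of $\Psi$ in logarithmic coordinates on $Q$ is the discriminant of the quadratic form $\xi\mapsto\sum\xi^2/y$ on $K$. This form has kernel $\CC v$, so the differential of the discriminant is a nonzero multiple of $\dot y\mapsto\sum\dot y\ell^2$. As $\ell^2\notin B$, the Jacobian vanishes to first order along $R$, and the index is $2$. Finally, $\sum\ell\dot y-\sum v\dot y/y=0$ for all $\dot y\in H$. So $(w,-v)$ annihilates the image of $d\Psi$, which is the tangent space of $\Delta$.
\end{proof}

\subsection{Symmetric blocks}

A meridian of a mixed hypersurface therefore acts by disjoint transpositions. The next lemma shows when there can be more than one. The idea is that two ramification points over the same point must give the same conormal vector.

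\begin{lem}\label{lem:two}
Suppose two distinct ramification points $y,y'$ lie over a general point of a mixed hypersurface. Then the block is symmetric and $y'=\iota(y)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fold} we can scale the functions $\ell,\ell'$ attached to $y,y'$ so that they have the same class $w$ and $y\ell=y'\ell'=v$. We work at a general point of an irreducible variety $\Sigma$ of such tuples $(y,y',\ell,\ell')$. On $\Sigma$ the pair $(w,v)$ is general, and $(y,y')$ fills a variety of dimension $N-k-1$. Put
\[
\delta=\ell'-\ell\in B,\qquad z=y'/y=\ell/\ell'\in\TT,\qquad p=y-y'\in K .
\]
Let $\delta_j$ be the value of $\delta$ on $A_j$, and let $J=\{j:\delta_j\neq0\}$, which is nonempty. Outside $A_J$ we have $z=1$ and $p=0$. On $A_j$ with $j\in J$, the function $z$ is injective, and
\[
\phi:=\frac1{1-z}=\frac{\ell'}{\delta_j},\qquad y=p\phi,\qquad v=\delta_j\,p\,(\phi^2-\phi).
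\]
In particular, $p$ and $v$ are not proportional on $A_j$, so $m\geq2$. Since $p,y,v\in H$,
\begin{equation}\label{eq:three}
\sum_{A_j}p=\sum_{A_j}p\phi=\sum_{A_j}p\phi^2=0\qquad(j\in J).
\end{equation}
Differentiating the middle sum along $\Sigma$ gives
\begin{equation}\label{eq:diff}
\sum_{A_j}\dot p\,\ell'+\sum_{A_j}v\,\dot z/z=0\qquad(j\in J).
\end{equation}

\smallskip\noindent\emph{Step 1: $A_J=\cC$.}
Let $S=\cC\setminus A_J$, and let $t$ be the class of $z$ modulo rescaling on each $A_j$ with $j\in J$. If $\xi|_{A_j}\neq0$, then $\sum_{A_j}\xi/(1-\mu z)$ is a nonzero function of $\mu$. So by \eqref{eq:three}, the triple $(t,p,y|_S)$ determines $(y,y')$ up to finitely many choices. These triples lie in a space of dimension
\[
(\rho-\rk S-|J|)+\dim K_{A_J}+(|S|-k+|J|)=N-k+\rho-\rk S-\rk A_J .
\]

We claim that $p$ does not fill $K_{A_J}$ when $t$ is fixed. If it did, then \eqref{eq:diff} with $\dot z/z\in B$ would give $\sum_{A_j}\xi\phi=0$ for all $\xi\in K_{A_J}$. Then $z$ would take finitely many values for fixed $t$, and \eqref{eq:three} would give $\sum_{A_j}\xi\phi^2=0$ for all $\xi\in K_{A_J}$. On $A_j$, every representative of $w$ is an affine function of $\phi$. Since $w$ is general, every square of an element of $L$ would annihilate $K_{A_J}$. By (B2) this contradicts $p\neq0$.

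So the dimension displayed above exceeds $N-k-1$, and $S=\emptyset$ by (B1). Moreover, $t$ is a general point of the torus $\TT/\exp B$, and $(t,p)$ fills a hypersurface $D$ in $(\TT/\exp B)\times K$. We write $z_a=\mu_jt^a$ on $A_j$.

\smallskip\noindent\emph{Step 2: $k\leq2$.}
Let $k\geq2$. The bilinear forms $\tau_j(w,v)=\sum_{A_j}wv$ on $W\times K$ are nonzero by (B1). By \eqref{eq:diff}, each covector $(\tau_j(\cdot,v),\tau_j(w,\cdot))$ is conormal to $D$. Hence for some $\kappa$,
\[
\tau_1(\cdot,v)=\kappa\,\tau_2(\cdot,v),\qquad\tau_1(w,\cdot)=\kappa\,\tau_2(w,\cdot).
\]
The first equation shows that $\kappa$ depends only on $v$, and the second that it depends only on $w$. So $\kappa$ is constant and $(1_{A_1}-\kappa1_{A_2})L\subseteq L$. By (B1), $k=2$.

\smallskip\noindent\emph{Step 3: the case $k=1$.}
Here $\phi\in L$. Choose a real vector $\omega$ with rationally independent coordinates, and extend the valuation $\nu(t^\alpha)=\langle\omega,\alpha\rangle$ to $\CC(\Sigma)$. The values $\nu(z_a)$ are distinct. If $\nu(z_a)\neq0$, then $\phi_a$ differs from $0$ or $1$ by a term of valuation $|\nu(z_a)|$. Every $\xi\in K$ satisfies $\sum\xi\phi=0$. So if $\xi\neq0$, its support contains points $a,a'$, possibly equal, with $\nu(z_a)+\nu(z_{a'})=0$. As $m\geq2$, we can choose another $\xi$ vanishing at $a$, and this gives a second such pair $b,b'$.

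By the choice of $\omega$, $a+a'=b+b'$. Translate $A_1$ so that these sums are $0$, adjoining square roots of the coordinates of $t$ if needed. Since $\phi\in L$, we have $\phi_a+\phi_{a'}=\phi_b+\phi_{b'}$. Also
\[
\phi_a+\phi_{a'}=1+\frac{1-\mu_1^2}{1-(z_a+z_{a'})+\mu_1^2},\qquad z_az_{a'}=\mu_1^2,
\]
and likewise for $b,b'$. If $\mu_1^2\neq1$, then $\{z_a,z_{a'}\}=\{z_b,z_{b'}\}$, which is false. So $\mu_1=\pm1$.

Now $z_{-a}=1/z_a$ and $\phi_{-a}=1-\phi_a$ for every $a$. The functions $1$ and $1/(1-\mu_1t^a)$ with $\langle\omega,a\rangle>0$ are linearly independent over $\CC$, as their valuations show after subtracting $1$. Hence every $\xi\in K$, extended by zero, is an even function. By (B1), $A_1=-A_1$. Every odd function lies in $K^\perp=L$, so $A_1$ has the form (i) of Definition~\ref{def:sym}; the bounds on $r$ come from $m\geq2$. Finally $p_{-a}=p_a$ gives $y_{-a}=p_a/(1-1/z_a)=-y'_a$.

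\smallskip\noindent\emph{Step 4: the case $k=2$.}
For a function $\psi$ on $A_j$, let $[\psi]\in K^*$ be the functional $\xi\mapsto\sum_{A_j}\xi\psi$. Write $\phi_j=\phi|_{A_j}$. We have $[\phi_j]\neq0$ because $\tau_j\neq0$, and $\delta_1[\phi_1]+\delta_2[\phi_2]=0$ because $\ell'\in L$. For fixed general $t$, the vector $p$ fills a hypersurface $D_t\subset K$ with conormal $[\phi_1]$.

First, $\mu_1$ takes infinitely many values for fixed $t$. Otherwise \eqref{eq:three} gives $[\phi_1]\wedge[\phi_1^2]=0$. As $w$ is general, $[\psi]\wedge[\psi^2]=0$ for all $\psi\in L|_{A_1}$. Each $\xi\in K_{A_1}$ is annihilated by $[\psi]$, which is nonzero for general $\psi$, and hence by $[\psi^2]$. So $K_{A_1}=0$ by (B2), and $\psi\in\CC^{A_1}$ is arbitrary. The coefficient of $\psi_a\psi_b^2$ gives $[1_a]\wedge[1_b]=0$ for all $a,b\in A_1$. Then $p$ and $v$ are proportional on $A_1$, a contradiction. The same argument applies to $\mu_2$.

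It follows that $m\geq3$. Indeed, $D_t$ is a cone because $[\phi_1](p)=0$. If $m=2$ it would be a finite union of lines, and \eqref{eq:three} would leave finitely many values of $\mu_1$.

Let $C_j(t)\subseteq\PP(K^*)$ be the closure of the image of $\mu\mapsto[(1/(1-\mu t^a))_{a\in A_j}]$. Since both $\mu_j$ vary, $C_1(t)=C_2(t)$ for general $t$. The span of $C_j(t)$ is the span of the $[1_a]$ with $a\in A_j$, so both of these families span $K^*$. Thus $K_{A_1}=K_{A_2}=0$, and both supports are affinely independent.

Suppose some $g\in L$ vanishes on $A_2$ and is not constant on $A_1$. Moving $t$ in the direction $g$ does not change $C_2(t)$, so it does not change $C_1(t)$. The cone over $C_1(t)$ has dimension at most two, and therefore
\[
[\psi]\wedge[\psi^2-\psi]\wedge[g(\psi^2-\psi)]=0\qquad\text{for }\psi_a=1/(1-\mu t^a).
\]
Such a $\psi$ is a general function on $A_1$. For distinct $a,b,c\in A_1$, the coefficient of $\psi_a\psi_b^2\psi_c^2$ gives $(g_c-g_b)\,[1_a]\wedge[1_b]\wedge[1_c]=0$. But the $[1_a]$ are nonzero and span a space of dimension at least three, so some independent triple has $g_b\neq g_c$. Thus no such $g$ exists. By symmetry, $A_1$ and $A_2$ have parallel affine spans. Each has $r+1$ points, where $r=m\geq3$, and $K^*=\CC^{A_j}/\CC$.

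A point of $C_2(t)$ is either some $[1_b]$ with $b\in A_2$, or the class of a M\"obius transform of $(t^b)_{b\in A_2}$. The cross-ratios of the $t^b$ vary with $t$, so only the points $[1_b]$ lie on $C_2(t)$ for all general $t$. The points $[1_a]$ with $a\in A_1$ lie on every $C_1(t)$. So there is a bijection $\sigma\colon A_1\to A_2$ with $[1_{\sigma a}]$ proportional to $[1_a]$. The only linear relation in either family is that its sum is zero. Hence $[1_a]=-\kappa[1_{\sigma a}]$ for a single constant $\kappa$, and after a translation $\sigma a=\kappa a$.

Since $[\phi_1]$ and $[\phi_2]$ are proportional, $\phi_{\sigma a}$ is an affine function of $\phi_a$. Equivalently, $z_{\sigma a}$ is a M\"obius function of $z_a$ fixing $1$. So $(t^a)$ and $(t^{\kappa a})$ have the same cross-ratios. Take four of the $t^a$ positive and let one tend to $0$ and another to $\infty$. The two cross-ratios tend to $\beta$ and $\beta^{|\kappa|}$, where $\beta$ is the ratio of the other two. So $\kappa=\pm1$, and then $z_{\sigma a}=z_a^\kappa$.

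If $\kappa=1$, then $p_{\sigma a}=-p_a$ and $y_{\sigma a}=-y_a$. This gives $u=0$, which is impossible at a general point of a mixed hypersurface. So $\kappa=-1$ and the block has the form (ii). As in Step 3, $p_{\sigma a}=p_a$ gives $y'=\iota(y)$.
\end{proof}

Recall that $W(D_e)$ is the group of permutations of $\{\pm1,\dots,\pm e\}$ that commute with negation and change an even number of signs.

\begin{lem}\label{lem:D}
For a symmetric block, $\iota$ acts freely on the general fiber of $\Psi$. If this fiber has $2e$ points, then for fixed general $c$ the monodromy group is contained in $W(D_e)$.
\end{lem}

\begin{proof}
Number the orbits of $\sigma$ by $1,\dots,h$, so that the first has two points. Note that $h\geq3$. For the $i$th orbit $\{a,\sigma a\}$, let $\theta_i$ be the sum of $y$ over the orbit, and put $\bar u_i=y_a-y_{\sigma a}$. Odd functions lie in $L$, and the $\bar u_i$ are linear functions on $U$ that determine $u$. The torus $\TT$ consists of the $z$ for which $z_az_{\sigma a}$ does not depend on $a$. So the fiber of $\Psi$ is given by
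\[
\theta_i^2=\bar u_i^2+\kappa_i\zeta\quad(i\in[h]),\qquad\theta_1+\dots+\theta_h=0,\qquad\zeta\neq0,
\]
where $\kappa_i=4c_ac_{\sigma a}$, or $\kappa_i=c_a^2$ if $\sigma a=a$. The map $\iota$ negates all $\theta_i$, and these are nonzero on a general fiber. This proves the first claim.

The product $\Pi(\zeta)=\prod(\theta_1\pm\dots\pm\theta_h)$ is a polynomial in $\zeta$ whose leading coefficient depends only on $c$. The solutions are simple, so the nonzero roots of $\Pi$, with multiplicity, are the values of $\zeta$ on the $e$ pairs. Let $\Theta$ be the product of the values of $\theta_1$ at one point from each pair. Put $\zeta_0=-\bar u_1^2/\kappa_1$, which is a square in $\CC(u)$. Up to a constant and a power of $\zeta_0$, $\Theta^2$ equals
\[
\Pi(\zeta_0)=\Bigl(\prod(\theta_2\pm\dots\pm\theta_h)\Bigr)^2\Big|_{\zeta=\zeta_0}.
\]
Since $h\geq3$, the inner product is a polynomial in the $\theta_i^2$. So $\Theta\in\CC(u)$, and monodromy changes an even number of signs.
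\end{proof}

\subsection{Transitivity}\label{ss:trans}

Let $\Gamma^0$ be the normal subgroup of the monodromy group of $\Psi$ generated by all meridians of mixed hypersurfaces.

\begin{lem}\label{lem:trans}
The group $\Gamma^0$ is transitive.
\end{lem}

\begin{proof}
Choose a hypersurface in $U\times Q$ outside which $\Psi$ is a covering. The complement of its non-mixed components is a product $U_0\times Q_0$, and $\pi_1(U_0)\times\pi_1(Q_0)$ acts on the set $\Omega$ of orbits of $\Gamma^0$. Both factors act transitively. For $\pi_1(Q_0)$ this holds because the fibers of $H^\circ\to U$ are open in affine spaces. For $\pi_1(U_0)$ it holds because the general fiber of $H^\circ\to Q$ is irreducible, by (N1) and Theorem~\ref{thm:known}(3).

The two actions commute, so an element of $\pi_1(U_0)$ with a fixed point acts trivially on $\Omega$. Meridians generate $\pi_1(U_0)$. Thus $\Omega$ is a point once we show that a meridian of each component $D$ of $U\setminus U_0$ has a fixed point. For this it suffices to find an arc $y(\epsilon)$, lying in $H^\circ$ for $\epsilon\neq0$, such that
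\begin{itemize}
\item its image in $U$ crosses $D$ transversally at a general point when $\epsilon=0$, and
\item its image in $Q$ tends to a point of $Q_0$.
\end{itemize}
Indeed, after a small perturbation, a circle around $\epsilon=0$ is then a closed lift of the meridian.

The preimage $R$ of $D$ in $H^\circ$ is irreducible, and it is nonempty by (B1). If $R$ dominates $Q$, a general arc through a general point of $R$ will do.

Suppose $R$ does not dominate $Q$. At a general $y\in R$ there is a nonzero $v\in K$ with $\sum v\dot y/y=0$ for all $\dot y\in T_yR$. As $T_yR\supseteq K$, the function $\ell=v/y$ lies in $L$, and Lemma~\ref{lem:count} applies. Both $\ell$ and $\ell^2$ are conormal to $R$, which rules out case (1). So $D$ is a hyperplane $\sum_Cy=0$, where $A_j=C\sqcup C'$ and $1_C,1_{C'}\in L$. By (B1), $C$ and $C'$ have at least two points each. Let $P_C$ and $P_{C'}$ be their convex hulls. By (N1),
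\begin{equation}\label{eq:dim}
\dim(P_{C'}+P_I)\geq|I|+1\qquad\text{for all }I\subseteq[k]\setminus\{j\},
\end{equation}
and the same holds for $C$.

Let $y^0$ be general subject to $\sum_{C'}y^0=0$ and $\sum_{A_i}y^0=0$ for $i\neq j$. Define $y(\epsilon)\in H$ by multiplying $y^0$ by $\epsilon$ on $C$ and subtracting $\epsilon\sum_Cy^0$ from one coordinate in $C'$. Multiplication by $\epsilon$ on $C$ is an element of $\TT$, so the image of $y(\epsilon)$ in $Q$ tends to $[y^0]$. This point is general in $Q$, by \eqref{eq:dim} and Theorem~\ref{thm:known}(3). The image of the arc in $U$ crosses $D$ transversally, and $y(0)$ is a general element of $H$ vanishing on $C$.

It remains to see that such elements map onto $D$. Dually, we must show that every element of $L$ supported on $C$ is constant on $C$. Since $R$ does not dominate $Q$, the general system with supports $C$, $C'$ and $A_i$ ($i\neq j$) has no solution. By Theorem~\ref{thm:known}(3) and \eqref{eq:dim}, some $I\subseteq[k]\setminus\{j\}$ satisfies
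\[
\dim(P_C+P_{C'}+P_I)\leq|I|+1\leq\dim(P_{C'}+P_I).
\]
So the differences of points of $C$ lie in the span of the differences within $C'$ and within the $A_i$, $i\in I$. This gives the claim.
\end{proof}

\subsection{Main result and consequences}\label{ss:main}

We return to the whole system.

\begin{thm}[Main Result]\label{thm:main}
Fix supports $A_1,\dots,A_k$, and assume that the mixed volume $M$ of the ML system is positive.
\begin{enumerate}
\item Every system $F$ with Newton polytopes $\mathrm{Conv}(A_j)$ has ML degree at most $M$, with equality if and only if $F$ is nondegenerate. In that case, given data $u$ yield $M$ isolated solutions with multiplicity if and only if no system $\cL(\init_wF)$ with $w\neq0$ has a solution.
\item Let the supports satisfy (N1) and (N2), and let $F$ be general. The set of $M$ critical points is a product of sets of sizes $d_1,\dots,d_q$, one for each block. Its Galois group over $\CC(u)$ is $G_1\times\dots\times G_q$, where
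\[
G_s=\begin{cases}W(D_{d_s/2})&\text{if the block }\cC_s\text{ is symmetric},\\ S_{d_s}&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:sharp}. For nondegenerate $F$ the variety $X\times\CC^k$ is smooth, so the solutions are simple for general $u$.

For (2), let $\Gamma$ be the monodromy group for fixed general $c$. By the product decomposition and Lemma~\ref{lem:D}, $\Gamma\subseteq\prod G_s$. Over a dense open subset of $Q$, the complement of the branch hypersurface is a locally trivial fibration. Hence $\Gamma$ is normal in the monodromy group of $\Psi$. The slice $U\times\{[c]\}$ meets each mixed component of the branch hypersurface transversally, so $\Gamma$ contains a meridian of each, together with all its conjugates. By Lemma~\ref{lem:mixed}, $\Gamma\supseteq\prod\Gamma_s^0$, where $\Gamma^0_s$ is the group of Lemma~\ref{lem:trans} for the block $\cC_s$. We show that $\Gamma_s^0=G_s$. Blocks with one point are trivial.

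If the block is not symmetric, Lemmas~\ref{lem:mixed}, \ref{lem:fold} and \ref{lem:two} show that $\Gamma_s^0$ is generated by transpositions. It is transitive by Lemma~\ref{lem:trans}, so it is $S_{d_s}$.

If the block is symmetric, put $e=d_s/2$. By the same lemmas, each nontrivial generator is a transposition or a product of two transpositions exchanged by $\iota$. It lies in $W(D_e)$, so it is a reflection $(i\ j)(-i\ {-j})$ with $j\neq\pm i$. By transitivity these reflections connect the $e$ pairs. After relabeling signs, those along a spanning tree generate $S_e$. This subgroup has two orbits, so there is also a reflection $(i\ {-j})(-i\ j)$ with $i,j>0$. Together they generate $W(D_e)$.
\end{proof}

\begin{rem}
Each $d_s$ is again a mixed volume. Keep only the monomials in $\cC_s$, add a new variable to each equation that has monomials both inside and outside $\cC_s$, and arrange (N2). The resulting system has the same map $\Psi_s$, and its other blocks are points, so its ML degree is $d_s$. For the three forms in Definition~\ref{def:sym}, Theorem~\ref{thm:known}(2) gives $d_s=2^{r-1}$, $2^r$ and $2^r-2$.
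\end{rem}

\begin{rem}[The normalizations]
The equation $x_1+\dots+x_n=1$ is general up to rescaling the variables. If it belongs to $F$, then (N2) holds automatically, also after the reduction to (N1). So for a model in the probability simplex, Theorem~\ref{thm:main} gives the exact Galois group of every irreducible component. For other supports, the group of a component is an extension of $\prod G_s$ by a finite abelian group, which comes from the roots extracted in (N2). We do not determine this abelian group, nor the joint action on several components.
\end{rem}

The abelian extension does not affect solvability, and $W(D_e)$ is solvable exactly when $e\leq4$. This gives a criterion for all supports.

\begin{cor}
Let $F$ be general, and normalize a positive-dimensional component of $X$ as in Section~\ref{ss:blocks}. Its critical points are expressible by radicals in $u$ if and only if every symmetric block has $d_s\leq8$ and every other block has $d_s\leq4$.
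\end{cor}

For full-dimensional polytopes, the mixed volume is almost always the exact algebraic complexity of the estimate.

\begin{cor}
Let $2\leq k<n$, let all $P_j$ have dimension $n$, and assume (N2). For general $F$ the Galois group is $S_M$, unless $k=2$, $|A_1|=n+1$ and $A_2$ is a translate of $-A_1$. Outside this case, if $M\geq5$, every tower of finite extensions of $\CC(u)$ that contains a critical point has a step of degree at least $M$.
\end{cor}

\begin{proof}
Condition (N1) is clear. An element of $L$ that vanishes on one support lies in $B$. If $S$ is a union of blocks, applying this to $1_S1_{A_j}\in L$ shows that $S$ is a union of supports. If $S$ is neither empty nor $\cC$, it follows that $1_SL\subseteq B$, which is false. So there is one block, and Theorem~\ref{thm:main} applies.

The composition factors of the Galois closure of a tower are subquotients of symmetric groups $S_e$, where $e$ runs over the degrees of the steps. The alternating group on $M$ letters is such a subquotient only if $e\geq M$; compare \cite{Duff}.
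\end{proof}

\begin{ex}
For general coefficients, the curve $c_0+c_1x+c_2x^{-1}+c_3y+c_4y^{-1}=0$ has ML degree $4$. Its support is symmetric, and its Galois group is the Klein four-group $W(D_2)$. Adding the monomial $xy$ gives ML degree $5$ and Galois group $S_5$, so the critical points are no longer expressible by radicals. Adding $x^{-1}y^{-1}$ as well gives $S_6$.

With this last support, a general $f$ satisfying $f(x,y)=f(x^{-1},y^{-1})$ is still nondegenerate, so it has ML degree $6$. However, inversion pairs its critical points, and its Galois group is smaller than $S_6$. Thus genericity in part (2) of Theorem~\ref{thm:main} cannot be weakened to the nondegeneracy of part (1).
\end{ex}

\end{document}
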